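\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RH}{\mathbb{R}\mathcal{H}}
\newcommand{\Per}{\mathsf{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Components of the space of generic real rational functions]{Counting components of the space of generic real rational functions: a solution of the Natanzon-Shapiro-Vainshtein problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

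\begin{document}

\begin{abstract}
We count the connected components of the space of generic real rational functions of degree $n$, exactly and asymptotically. This solves a problem of Natanzon, Shapiro, and Vainshtein.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Generic real rational functions}
A rational function $f\in\R(z)$ of degree $n\geq 1$ is called generic if it has $2n-2$ distinct critical values in $\mathbb{CP}^1$. Let $\RH_n$ be the space of these functions, taken up to real M\"obius transformations of $z$. In contrast to its complex analogue, it is disconnected for $n\geq2$.

Two invariants of a component are the number $2m$ of critical values in $\mathbb{RP}^1$, where $0\leq m\leq n-1$, and the absolute value $\delta$ of the degree of $f\colon\mathbb{RP}^1\to\mathbb{RP}^1$. We denote by $h_n$ the number of components of $\RH_n$, and by $h_{n,m}$ the number of those with $2m$ real critical values. More generally, we put
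\begin{equation}
H_m(q_+,q_-)\coloneqq\frac12\sum\big(q_+^{n_+}q_-^{n_-}+q_+^{n_-}q_-^{n_+}\big)\,,\qquad n_\pm=\frac{n\pm\delta}{2}\,,
\end{equation}
where the sum runs over the components of all $\RH_n$ with $2m$ real critical values. Thus $H_m(q,q)=\sum_n h_{n,m}q^n$. Throughout the paper, $u\coloneqq q_+q_-$.

\subsection{Gardens}
A \emph{diagram} is a closed disc with $m$ disjoint chords. It has $2m$ vertices, $m+1$ faces, and $3m$ edges, namely the chords and the $2m$ boundary arcs. The edges are directed so that the boundary of each face is a directed cycle. A face is positive if this cycle runs counterclockwise, and negative otherwise. Adjacent faces have opposite signs.

A \emph{garden} is a diagram with the following data:
\begin{itemize}
\item a labelling of the vertices by $1,\dots,2m$, up to a cyclic shift of the labels;
\item a non-negative integer weight on each edge;
\item in each face, an unordered, possibly empty, rooted forest with positive integer weights on its nodes.
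\end{itemize}
The degree $d_F$ of a face $F$ is the number of cyclic descents of the labels along its boundary plus the sum of the weights of its edges. For $m=0$, the only face has a sign, a forest, and an arbitrary degree $d_F\geq1$. Let $n_\pm$ be the sum of the degrees of the faces of sign $\pm$ plus the total weight of all the forests. The degree of the garden is $n_++n_-$.

\begin{theorem}[{\cite[Main Theorem]{NSV}}]\label{thm:NSV}
The components of $\RH_n$ are in bijection with the gardens of degree $n$, taken up to homeomorphisms of the disc, which may reverse its orientation.
\end{theorem}

The garden of $f$ describes $f^{-1}(\mathbb{RP}^1)$ in the closed upper half-plane. The vertices are the real critical points, ordered by their critical values. The weights count full turns around $\mathbb{RP}^1$, and the forests record the nesting of the ovals. The chords cancel in the signed sum of the boundaries of the faces, so $\delta=|n_+-n_-|$, in agreement with the notation above.

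A weighted forest is a multiset of trees, and a tree is a weighted root together with a forest. Hence the generating function of weighted forests is determined by
\begin{equation}\label{eq:Omega}
\Omega(u)=\exp\sum_{k\geq1}\frac1k\,\frac{u^k\,\Omega(u^k)}{1-u^k}=1+u+3u^2+8u^3+\cdots.
\end{equation}

\subsection{The Natanzon-Shapiro-Vainshtein problem}
In~\cite[section 5]{NSV} the count of all gardens of a given degree is left open as an apparently difficult problem. Its two extreme cases, the elliptic case $m=0$ and the hyperbolic case $m=n-1$, are proposed there as more accessible.

The analogous questions for polynomials were studied by Arnold~\cite{Arnold} and Barannikov~\cite{Barannikov}. In the hyperbolic case, Shapiro and Vainshtein~\cite{SV} computed the numbers $1,4,55$ for $n=3,4,5$, and counted the labellings of the diagrams dual to caterpillar trees. Kazarian, Lando, and Natanzon~\cite{KLN} found a cut-and-join equation for the Hurwitz numbers of real functions with real critical values, which count functions rather than components. The classification was extended to higher genus in~\cite{CNS}. We are not aware of an earlier formula for $h_n$.

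To state the answer, let $\K$ be the ring $\mathbb{Q}[q_+,q_-]$ with $1-q_+$, $1-q_-$, and $1-u$ inverted. We work in $\K(\!(p)\!)[\![x]\!]$, where $\Res_{p=0}$ extracts the coefficient of $p^{-1}$. Put
\begin{equation}
y_\pm\coloneqq\frac{xq_\pm}{1-u}\,,\qquad r(p)\coloneqq\frac{e^p-q_-}{1-q_+e^p}\,.
\end{equation}
Define $a,c\in x\K[\![x]\!]$ and $W=p^{-2}+O(x)$ by
\begin{equation}\label{eq:system}
\frac1W+y_+y_-W=p^2-c\,,\qquad
c=a^2+y_+r(a)+\frac{y_-}{r(a)}\,,\qquad
a=-\Res_{p=0}\log\Big(1+\frac{y_-W}{r}\Big)dp\,.
\end{equation}
The first two equations express $W$ and $c$ through $a$. Because of the factor $y_-$, the third one then determines $a$ uniquely, order by order in $x$. Define polynomials $\ell_j\in\K[t]$ by
\begin{equation}\label{eq:ell}
\sum_{j\geq1}\ell_j(t;q_+,q_-)\,x^j\coloneqq\frac{e^{at}-1}{t}+\Res_{p=0}\,e^{tp}\log\Big(1+\frac{y_-W}{r}\Big)dp\,,
\end{equation}
and for $k,j\geq1$ put
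\begin{equation}\label{eq:N}
N_{k,j}\coloneqq k^{2j-2}(2j-1)!\;\Omega(u)\,\Omega(u^k)^j\sum_{\substack{d\geq1\\ \gcd(d,k)=1}}q_+^d\,\ell_j\Big(\frac dk;q_+^k,q_-^k\Big)\,.
\end{equation}
Finally, with $\varphi$ denoting Euler's function, let
\begin{equation}
P_0\coloneqq\frac{q_+\Omega(u)}{1-q_+}\,,\qquad
P_m\coloneqq\frac{N_{1,m}}{m+1}+\sum_{\substack{kj=m\\ k\geq2}}\varphi(k)N_{k,j}\,,\quad m\geq1\,.
\end{equation}

\begin{theorem}\label{thm:main}
For every $m\geq0$ we have
\begin{equation}\label{eq:main}
2H_m(q_+,q_-)=P_m(q_+,q_-)+P_m(q_-,q_+)+\delta_{m,1}\frac{u\,\Omega(u^2)}{(1-u)^2}\,.
\end{equation}
\end{theorem}

This answers the general question, with prescribed $m$ and $\delta$. The sum over $d$ in~\eqref{eq:N} is a rational function, so each $H_m$ is a polynomial in finitely many $\Omega(u^k)$ whose coefficients are rational functions of $q_\pm$. The first values of $h_{n,m}$ are given below. The diagonal agrees with~\cite{SV}.
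\[
\begin{array}{c|rrrrrr|r}
n\backslash m&0&1&2&3&4&5&h_n\\ \hline
1&1&&&&&&1\\
2&1&1&&&&&2\\
3&2&1&1&&&&4\\
4&2&4&4&4&&&14\\
5&5&5&18&43&55&&126\\
6&5&14&52&274&938&1466&2749
\end{array}
\]

We also determine the growth of these numbers. Let $q_*$ be the radius of convergence of $\Omega(q^2)$. For $0\leq q<q_*$ put
\begin{equation}\label{eq:gamma}
\gamma(q)\coloneqq\Omega(q^2)\lim_{m\to\infty}\Big(q^{-m-1}\sum_{d\geq1}q^d\ell_m(d;q,q)\Big)^{1/m},
\end{equation}
where the expression in parentheses is extended to $q=0$ by continuity. We write $\nu=n-1-m$ for the number of pairs of non-real critical values.

\begin{theorem}\label{thm:asymptotics}
The limit~\eqref{eq:gamma} exists and is a positive analytic function on $[0,q_*)$, with $\gamma'(0)>0$. There is a positive analytic function $\kappa$ on $[0,q_*)$ such that the following holds as $n\to\infty$.
\begin{enumerate}
\item For each fixed $\nu\geq0$,
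\begin{equation}
h_n\sim\kappa(0)\,\frac{(2n-3)!}{n^{5/2}}\,\gamma(0)^{n-1}\,,\qquad
\frac{h_{n,n-1-\nu}}{h_n}\sim\frac1{\nu!}\Big(\frac{\gamma'(0)}{4\gamma(0)^2\,n}\Big)^{\nu}.
\end{equation}
\item Let $\nu/m$ stay in a compact subset of $(0,\infty)$. The equation $q\gamma'(q)/\gamma(q)=\nu/m$ has a unique solution $q\in(0,q_*)$, and, uniformly,
\begin{equation}
h_{n,m}\sim\frac{\kappa(q)}{\sqrt{2\pi v(q)}}\,\frac{(2m-1)!}{m^3}\,\frac{\gamma(q)^m}{q^{\nu}}\,,\qquad v\coloneqq\Big(q\frac{d}{dq}\Big)^2\log\gamma\,.
\end{equation}
\item For each fixed $m$, $h_{n,m}\sim C\,q_*^{-n}n^{-3/2}$, where $C>0$ depends only on $m$ and the parity of $n$.
\end{enumerate}
\end{theorem}

We do not obtain closed expressions for $\gamma$ and $\kappa$.

\subsection{Proof}
We reduce theorem~\ref{thm:main} to a weighted count. A \emph{plane garden} is a garden up to orientation-preserving homeomorphisms. Let $C_m$ be the sum of $q_+^{n_+}q_-^{n_-}$ over the plane gardens with $m$ chords. There are two kinds of symmetry to account for.
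\begin{enumerate}
\item \emph{Reflections.} By theorem~\ref{thm:NSV}, the components are the orbits of the mirror involution on plane gardens, which exchanges $n_+$ and $n_-$. Suppose that a garden has an orientation-reversing automorphism. It preserves the directions of the edges, so $m\geq1$, and its axis cannot pass through the interior of an arc. Hence it fixes a vertex. It then shifts the labels by zero and fixes all vertices, which forces $m=1$. The two faces must have the same degree $d$ and the same forest, and the chord has one of the weights $0,\dots,d-1$. Therefore
\[
2H_m=C_m+\delta_{m,1}\,\Omega(u^2)\sum_{d\geq1}d\,u^d\,.
\]
\item \emph{Rotations.} For $m\geq1$, the automorphism group of a plane garden $\Gamma$ is a cyclic group of rotations of the dual plane tree. It preserves the signs of the faces, so it cannot reverse an edge of this tree. Hence a non-trivial subgroup fixes exactly one face, whereas the trivial subgroup fixes all $m+1$ faces. Put
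\begin{equation}\label{eq:Ntilde}
\widetilde N_{k,j}\coloneqq\sum_\Gamma\frac{\#\{\text{positive faces fixed by the subgroup of order }k\}}{|\Aut\Gamma|}\;q_+^{n_+}q_-^{n_-}\,,
\end{equation}
where $\Gamma$ runs over the plane gardens with $kj$ chords such that $k$ divides $|\Aut\Gamma|$. The sum of $\varphi(k)$ over the divisors $k$ of $|\Aut\Gamma|$ is $|\Aut\Gamma|$. So $C_m$ is the sum of
\[
\frac{\widetilde N_{1,m}}{m+1}+\sum_{kj=m,\ k\geq2}\varphi(k)\widetilde N_{k,j}
\]
and of the same expression with $q_+$ and $q_-$ exchanged.
\end{enumerate}
The case $m=0$ of~\eqref{eq:main} follows directly from (1) and the definition of a garden. For $m\geq1$ it remains to show that $\widetilde N_{k,j}=N_{k,j}$, which is proposition~\ref{prop:N}.\hfill$\Box$

\begin{remark}
Several of our tools are known in other settings. Counting orders by volumes goes back to Stanley~\cite{Stanley}; see~\cite{AJR} for cyclic orders. Rotations are treated as in Liskovets' enumeration of unrooted maps~\cite{Liskovets}. The restriction to discrete frequencies in section~\ref{sec:linear} is standard for Schwinger-Dyson equations at finite temperature, and similar planar equations occur in~\cite{IP}. The passage from linear to quadratic loop equations is familiar from matrix models, and we borrow the terminology from~\cite{BEO}. It is also close to Tutte's method of invariants~\cite{BBM}. Section~\ref{sec:asymptotics} follows the scheme of the Drmota-Lalley-Woods theorem~\cite[section VII.6]{FS} in a space of functions.
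\end{remark}

\subsection{Organization of the paper}
Theorem~\ref{thm:NSV} is our only input from real algebraic geometry. In section~\ref{sec:cutting} we replace labellings and weights by lengths of edges, and obtain convolution equations by cutting along chords. In section~\ref{sec:linear} we turn them into a pair of linear loop equations. In section~\ref{sec:quadratic} we derive the quadratic loop equation and solve the system. Section~\ref{sec:asymptotics} contains the proof of theorem~\ref{thm:asymptotics}.

\section{The cutting equations}\label{sec:cutting}

Fix a diagram with $kj$ chords, a face $F_0$, and a group of rotations of order $k\geq1$ that fixes $F_0$. Let $\sigma$ be the generator that advances the directed boundary of $F_0$ by one $k$-th of its edges. The group acts freely on the vertices, on the edges, and on the faces other than $F_0$.

Fix $\sigma$-invariant positive integers $d_F$. Let $\Pi$ be the polytope of $\sigma$-invariant assignments of positive lengths to the edges such that each face $F$ has perimeter $d_F$. An arc lies on only one face. So we obtain coordinates on $\Pi$ by taking one length for each orbit of edges and omitting one orbit of arcs for each orbit of faces. There are $3j-(j+1)=2j-1$ coordinates, and $\vol\Pi$ is the Lebesgue measure in them.

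\begin{lemma}\label{lem:volume}
The number of $\sigma$-invariant choices of a labelling and of edge weights with face degrees $d_F$ equals $k^{2j-1}(2j-1)!\,\vol\Pi$ if $\gcd(d_{F_0},k)=1$, and is zero otherwise.
\end{lemma}

\begin{proof}
Put $s=d_{F_0}/k$. Let $\Theta$ be the set of maps $\theta$ from the vertices to $\R/\Z$ with $\theta\circ\sigma=\theta+s$, modulo additive constants. To $\theta$ we associate the differences $\theta(\mathrm{head}\,e)-\theta(\mathrm{tail}\,e)$. Since the boundaries of the faces generate all cycles, this identifies $\Theta$ with the set of invariant $\R/\Z$-valued lengths that sum to zero around each $F\neq F_0$ and to $s$ along one $k$-th of the boundary of $F_0$.

The coordinates above therefore identify $\Theta$ with $(\R/\Z)^{2j-1}$. We get a second identification by setting $\theta=0$ at one vertex and recording its values at representatives of the other $2j-1$ orbits. The two differ by an affine automorphism of the torus, so they define the same measure. Reduction modulo $1$ is a map $\Pi\to\Theta$ that locally preserves this measure.

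An injective $\theta\in\Theta$ defines an invariant labelling by the cyclic order of its values. The positive invariant lengths that reduce to $\theta$ are
\begin{equation}\label{eq:lengths}
w_e+\{\theta(\mathrm{head}\,e)-\theta(\mathrm{tail}\,e)\}\,,
\end{equation}
with invariant integers $w_e\geq0$. The fractional parts around a face add up to the number of cyclic descents. So the fibre of $\Pi$ over $\theta$ is the set of invariant weights that give the degrees $d_F$ for this labelling.

Conversely, take an invariant labelling and invariant weights with degrees $d_F$, and let $\theta$ be the label divided by $2kj$. The lengths~\eqref{eq:lengths} then lie in $\Pi$, so $\theta\in\Theta$. As $\theta$ is injective, $s$ has order $k$ in $\R/\Z$, that is, $\gcd(d_{F_0},k)=1$.

In that case almost all $\theta\in\Theta$ are injective. In the second system of coordinates, to give a cyclic order is to give the interval $(i/k,(i+1)/k)$ containing each coordinate, and the order of the coordinates modulo $1/k$. So there are $k^{2j-1}(2j-1)!$ cyclic orders, all of equal measure. Integrating the cardinality of the fibre over $\Theta$ proves the lemma.
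\end{proof}

Until the end of section~\ref{sec:linear}, $q_\pm$ are real numbers in $(0,1)$ and $x$ is a formal variable. A \emph{branch} is a chord together with the part of a diagram on one side of it. Its sign is the sign of its face adjacent to this chord. We give a weight $x$ to each chord and $q_\pm^{d}$ to each face of sign $\pm$ and degree $d$. Let $G_\pm(t)$ be the weighted sum, over all branches of sign $\pm$ and all degrees of their faces, of the volume of the set of lengths in which the initial chord has length $t>0$.

The rest of the boundary of the first face consists of $s\geq 0$ chords alternating with $s+1$ arcs. Each of these chords carries a branch of the opposite sign. With $(f*g)(t)=\int_0^tf(t')g(t-t')dt'$, this gives
\begin{equation}\label{eq:cutting}
G_\pm(t)=x\sum_{d\in\Z,\ d>t}q_\pm^d\,Z_\pm(d-t)\,,\qquad Z_\pm=1+1*G_\mp*Z_\pm\,.
\end{equation}
In particular, $G_\pm(t+1)=q_\pm G_\pm(t)$. We also put
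\begin{equation}
\Lambda=\sum_{j\geq1}\Lambda_j(t;q_+,q_-)\,x^j\coloneqq\sum_{s\geq1}\frac1s\,(1*G_-)^{*s}\,.
\end{equation}
By induction on the order in $x$, the coefficients of $G_\pm$ are bounded and piecewise continuous, and those of $Z_\pm$ and $\Lambda$ are continuous on $[0,\infty)$ and of polynomial growth.

\begin{proposition}\label{prop:Lambda}
The series $\widetilde N_{k,j}$ is given by the right hand side of~\eqref{eq:N} with $\Lambda_j$ in place of $\ell_j$.
\end{proposition}

\begin{proof}
In~\eqref{eq:Ntilde}, let the fixed positive face $F_0$ have degree $d$ and $ks$ chords. Marking one of these chords removes all automorphisms. So $\widetilde N_{k,j}$ counts invariant gardens with a marked chord of $F_0$, each with the factor $1/(ks)$.

The underlying diagram is a sequence of $s$ negative branches, with $j$ chords in total, repeated $k$ times. The repetition replaces $q_\pm$ by $q_\pm^k$. The first $s$ chords and $s$ arcs of $F_0$ have total length $d/k$. So the weighted sum of the volumes $\vol\Pi$ is the coefficient of $x^j$ in $(1*G_-)^{*s}(d/k)$, evaluated at $q_\pm^k$. The forest in $F_0$ contributes $\Omega(u)$, and each of the other $j$ orbits of faces contributes $\Omega(u^k)$. Now apply lemma~\ref{lem:volume} and sum over $s$ and $d$.
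\end{proof}

\section{Linear loop equations}\label{sec:linear}

The functions $Z_\pm$ and $\Lambda$ are only piecewise analytic. However, we need them only through their \emph{periodizations}
\begin{equation}
(\Per_qf)(t)\coloneqq\sum_{i\geq0}q^if(t+i)\,,\qquad 0<t\leq1\,,
\end{equation}
and this allows us to replace their coefficients by polynomials. Let $\hat f(p)=\int_0^\infty e^{-pt}f(t)dt$, and let $M(q)\coloneqq\{p\in\mathbb{C}\mid qe^p=1\}$.

\begin{lemma}\label{lem:periodization}
Let $0<q<1$, and let $f,g$ be continuous functions of polynomial growth on $[0,\infty)$. If $\hat f=\hat g$ on $M(q)$, then $\Per_qf=\Per_qg$.
\end{lemma}

\begin{proof}
The function $q^t\,\Per_q(f-g)(t)$ is bounded and continuous on $(0,1]$. Its Fourier coefficients are the values of $\hat f-\hat g$ on $M(q)$.
\end{proof}

Put $r_\pm(p)=(e^p-q_\mp)/(1-q_\pm e^p)$. Define $\Phi_\pm,S_\pm\in p^{-1}\K[p^{-1}][\![x]\!]$, order by order in $x$, by
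\begin{equation}\label{eq:PhiS}
\Phi_\pm(p)=\frac1{p-S_\mp(p)}\,,\qquad S_\pm(p)=y_\pm\Res_{\omega=0}\frac{r_\pm(\omega)\Phi_\pm(\omega)}{p+\omega}\,d\omega\,.
\end{equation}
Note that a polynomial $\Phi$ in $p^{-1}$ without constant term is the Laplace transform of the polynomial $t\mapsto\Res_{p=0}e^{tp}\Phi(p)dp$.

\begin{proposition}\label{prop:replace}
We have $\hat Z_\pm=\Phi_\pm$ on $M(q_\pm)$ and $\hat G_\pm=S_\pm$ on $M(q_\mp)$. Moreover,
\begin{equation}\label{eq:PerLambda}
\Per_{q_+}\Lambda=\Per_{q_+}\Big(\Res_{p=0}\,e^{tp}\log\big(p\Phi_+(p)\big)dp\Big)\,.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:cutting}, $\hat Z_\pm=1/(p-\hat G_\mp)$. So the statement on $\hat G_\pm$ modulo $x^i$ implies the statement on $\hat Z_\pm$ modulo $x^i$. Both are clear for $i=1$.

Assume that they hold modulo $x^i$. By~\eqref{eq:cutting} and lemma~\ref{lem:periodization}, for $0<t<1$ and modulo $x^{i+1}$,
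\begin{equation}
G_\pm(t)=x\sum_{d\geq1}q_\pm^d\Res_{\omega=0}e^{(d-t)\omega}\Phi_\pm(\omega)d\omega
=x\Res_{\omega=0}\frac{q_\pm e^\omega}{1-q_\pm e^\omega}\,e^{-t\omega}\,\Phi_\pm(\omega)d\omega\,.
\end{equation}
Let $p\in M(q_\mp)$, so that $e^{-p}=q_\mp$. Using $G_\pm(t+1)=q_\pm G_\pm(t)$, we find
\begin{equation}
\hat G_\pm(p)=\frac1{1-u}\int_0^1e^{-pt}G_\pm(t)dt\,,\qquad\int_0^1e^{-(p+\omega)t}dt=\frac{1-q_\mp e^{-\omega}}{p+\omega}\,.
\end{equation}
Together these formulas give $\hat G_\pm(p)=S_\pm(p)$ modulo $x^{i+1}$, which completes the induction.

On $M(q_+)$ we now have $\hat\Lambda=-\log(1-\hat G_-/p)=\log(p\Phi_+)$. So~\eqref{eq:PerLambda} follows from lemma~\ref{lem:periodization}.
\end{proof}

The system~\eqref{eq:PhiS} can be solved because its two kernels are inverse to each other under $p\mapsto-p$:
\begin{equation}\label{eq:inverse}
r_+(p)=r(p)\,,\qquad r_-(-p)=1/r(p)\,.
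\end{equation}
Put $\Phi(p)\coloneqq\Phi_+(p)$ and $\Psi(p)\coloneqq-\Phi_-(-p)$. The following statement is the pair of \emph{linear loop equations}.

\begin{corollary}\label{cor:linear}
The series
\begin{equation}
A\coloneqq\frac1\Phi+\frac{y_-\Psi}{r}\,,\qquad B\coloneqq\frac1\Psi+y_+r\,\Phi
\end{equation}
contain no negative powers of $p$. More precisely, they belong to $p+x\K[\![p]\!][\![x]\!]$.
\end{corollary}

\begin{proof}
For $i\geq1$ we have $\Res_{\omega=0}\omega^{-i}d\omega/(p+\omega)=-(-p)^{-i}$. Denote by $[\,\cdot\,]_{<0}$ the part with negative powers of $p$. By~\eqref{eq:inverse}, the system~\eqref{eq:PhiS} reads
\[
1/\Phi=p-y_-[\Psi/r]_{<0}\,,\qquad1/\Psi=p-y_+[r\Phi]_{<0}\,.\qedhere
\]
\end{proof}

\section{The quadratic loop equation}\label{sec:quadratic}

We now multiply the two linear loop equations. The function $r$ drops out of the singular part of the product, and what remains is algebraic.

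\begin{proposition}\label{prop:quadratic}
Put $W=\Phi\Psi$. There is a series $c\in x\K[\![x]\!]$ such that
\begin{equation}\label{eq:quadratic}
\frac1W+y_+y_-W=p^2-c\,,\qquad AB=p^2-c+y_+r+\frac{y_-}{r}\,.
\end{equation}
\end{proposition}

\begin{proof}
Expanding the product gives
\[
AB=\frac1W+y_+y_-W+y_+r+\frac{y_-}r\,.
\]
Since $r$ is a unit of $\K[\![p]\!]$, corollary~\ref{cor:linear} shows that $1/W+y_+y_-W$ has no negative powers of $p$. On the other hand, $1/\Phi$ and $1/\Psi$ lie in $p+xp^{-1}\K[p^{-1}][\![x]\!]$. So this expression lies in $p^2+x\K[p^{-1}][\![x]\!]$, and it must be of the form $p^2-c$.
\end{proof}

It remains to determine $c$ and to recover the factor $\Phi$ from $W$.

\begin{proposition}\label{prop:N}
For all $k,j\geq1$ we have $\widetilde N_{k,j}=N_{k,j}$.
\end{proposition}

\begin{proof}
As $A\in p+x\K[\![p]\!][\![x]\!]$, there is a unique $a\in x\K[\![x]\!]$ with $A(a)=0$, and $A=(p-a)E$ with $E\in1+x\K[\![p]\!][\![x]\!]$. Substituting $p=a$ in the second equation of~\eqref{eq:quadratic} gives the second equation of~\eqref{eq:system}.

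By the definition of $A$, we have $\Phi A=1+y_-W/r$. Therefore
\begin{equation}
\log(p\Phi)=\log\Big(1+\frac{y_-W}r\Big)-\log\Big(1-\frac ap\Big)-\log E\,,
\end{equation}
where all logarithms are expanded in $x$. The last term has no negative powers of $p$, so
\begin{equation}\label{eq:logPhi}
\Res_{p=0}\,e^{tp}\log(p\Phi)\,dp=\Res_{p=0}\,e^{tp}\log\Big(1+\frac{y_-W}r\Big)dp+\frac{e^{at}-1}t\,.
\end{equation}
The series $\log(p\Phi)=-\log(1-S_-/p)$ contains only powers $p^{-i}$ with $i\geq2$. Hence~\eqref{eq:logPhi} vanishes at $t=0$, which is the third equation of~\eqref{eq:system}.

Thus $(W,c,a)$ is the solution of~\eqref{eq:system}, and~\eqref{eq:logPhi} is the series~\eqref{eq:ell}. By~\eqref{eq:PerLambda}, $\Per_{q_+}\Lambda_j=\Per_{q_+}\ell_j$. We apply this identity with $q_\pm^k$ in place of $q_\pm$, at $t=d_0/k$ with $1\leq d_0\leq k$. It shows that the sum of $q_+^d\Lambda_j(d/k;q_+^k,q_-^k)$ over $d\equiv d_0\pmod k$ does not change when $\Lambda_j$ is replaced by $\ell_j$. By proposition~\ref{prop:Lambda}, $\widetilde N_{k,j}=N_{k,j}$ for all small positive $q_\pm$, and hence as power series.
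\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

In this section $q_+=q_-=q$, and we omit the signs. Let $w_{n,m}$ be the sum of $1/|\Aut\Gamma|$ over the plane gardens of degree $n$ with $m\geq1$ chords. We first express these numbers through a quadratic equation with positive coefficients.

For functions on $[0,1]$ put $f^\vee(t)=f(1-t)$ and
\begin{equation}
(f\circledast g)(t)\coloneqq\int_0^tf(s)g(t-s)ds+q\int_t^1f(s)g(1+t-s)ds\,,\qquad
\mathcal{B}(f,g)\coloneqq1\circledast f^\vee\circledast g\,.
\end{equation}
Then $\Per_q(f*g)=\Per_qf\circledast\Per_qg$ and $\Per_q1=1/(1-q)$. The first equation of~\eqref{eq:cutting} gives $G=xq\,(\Per_qZ)^\vee$ and $\Per_qG=G/(1-q^2)$ on $(0,1)$. So the second one says that $z\coloneqq(1-q)\Per_qZ$ satisfies
\begin{equation}\label{eq:z}
z=1+Y\mathcal{B}(z,z)\,,\qquad Y=\frac{xq}{D(q)}\,,\quad D(q)\coloneqq(1-q)^2(1-q^2)\,.
\end{equation}
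We regard $z$ as a power series in $Y$ and $q$. Its coefficients are non-negative functions of $t$. Write $\int_0^1z^2dt=\sum_{j\geq0}b_j(q)Y^j$, so that the $b_j$ are polynomials with non-negative coefficients.

A diagram with a marked chord is a pair of branches. The corresponding sum of volumes is $x^{-1}\int_0^\infty G^2dt=qY\int_0^1z^2dt$. By lemma~\ref{lem:volume} with $k=1$,
\begin{equation}\label{eq:w}
\frac{2N_{1,m}}{m+1}=\sum_nw_{n,m}q^n=\frac{(2m-1)!}m\,q^{m+1}\,\frac{\Omega(q^2)^{m+1}}{D(q)^m}\,b_{m-1}(q)\,.
\end{equation}

We use two standard results. The first is Jentzsch's theorem~\cite[theorem V.6.6]{Schaefer}, in the following form. Let $L$ be an operator on $L^2[0,1]$ with a bounded non-negative kernel, such that the kernel of its square is positive almost everywhere. Then the spectral radius of $L$ is positive, and it is an eigenvalue of both $L$ and its adjoint. Each of the two eigenspaces is spanned by an almost everywhere positive function.

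The second is the transfer theorem~\cite[chapter VI and section IX.7]{FS}. Suppose that a function is holomorphic in a disc of radius larger than $|\rho|$, slit radially from $\rho$ outwards, and that near $\rho$ it is holomorphic in $\sqrt{1-Y/\rho}$ with linear coefficient $-2\sqrt\pi\beta\neq0$. Then its $j$-th coefficient is $\beta\rho^{-j}j^{-3/2}(1+O(1/j))$. This estimate is locally uniform in holomorphic parameters.

\begin{proposition}\label{prop:b}
There are positive analytic functions $\rho,\beta$ on $[0,1)$ such that
\begin{equation}\label{eq:b}
b_j(q)=\beta(q)\rho(q)^{-j}j^{-3/2}\big(1+O(1/j)\big)
\end{equation}
uniformly in a complex neighbourhood of each point of $[0,1)$. On the rest of the open unit disc, $\rho(|q|)^jb_j(q)$ decays exponentially, locally uniformly in $q$.
\end{proposition}

\begin{proof}
Fix $q_0\in[0,1)$. Let $R$ be the radius of convergence in $Y$ of $I\coloneqq\int_0^1z\,dt$ at $q=q_0$. We have $\|\mathcal{B}(f,g)\|_\infty\leq\|f\|_1\|g\|_1$, so $R\geq1/4$ by comparison with the Catalan series.

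First we show that $z$ converges at $R$. For $0<Y<R$ we claim that $z(t)\geq\epsilon YIt^2$, with $\epsilon>0$ depending only on $q_0$. Indeed, $z\geq Y\mathcal{B}(z,1)$, and for $q_0>0$ this is at least $q_0^2YI$. For $q_0=0$ the function $z$ is increasing in $t$, so
\[
z(t)\geq Y\int_0^t(t-s)z(1-s)ds\geq\frac{Yt}2\int_{1-t/2}^1z(s)ds\geq\frac{YIt^2}4\,.
\]
Inserting this bound in~\eqref{eq:z} gives $I\geq\epsilon^2Y^3I^2\int_0^1\mathcal{B}(t^2,t^2)$. So $Y^3I$ is bounded. As $I\geq1$, both $R$ and $I(R)$ are finite. By the bound on $\mathcal{B}$, the series $z$ converges absolutely in the supremum norm on $\Delta\coloneqq\{|Y|\leq R,\ |q|\leq q_0\}$.

Next we study the linearization $L(Y,q)f\coloneqq Y\mathcal{B}(z,f)+Y\mathcal{B}(f,z)$. It has a bounded kernel, so it is compact. For $0<Y\leq R$ and $q=q_0$ its kernel at $(t,s)$ is at least $Y(t-s)_++Y(t+s-1)_+$. Hence the kernel of its square is positive for $t>0$, $s<1$, and Jentzsch's theorem applies.

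For $Y<R$, pair the identity $\partial_Yz=\mathcal{B}(z,z)+L\,\partial_Yz$ with the positive eigenfunction of the adjoint. This shows that the spectral radius is less than $1$. The spectral radius is continuous on compact operators, so that of $L_0\coloneqq L(R,q_0)$ is at most $1$. If it were smaller, the implicit function theorem would continue $I$ holomorphically to $Y=R$, contradicting Pringsheim's theorem. So it equals $1$. Let $\chi$ and $\chi^*$ be the positive eigenfunctions of $L_0$ and of its adjoint.

At every other point of $\Delta$ the operator $1-L$ is invertible. To see this, note that the kernel of $L$ is a power series in $Y,q$ with non-negative coefficients, and that the coefficients of $Y$, $Y^2$, and $Yq$ are positive for $0<s<t<1$. So its absolute value is bounded by the kernel of $L_0$, strictly on this triangle. Suppose that $Lf=f$ with $f\neq0$. Then $|f|\leq L_0|f|$, and pairing with $\chi^*$ gives equality. Hence $|f|$ is a positive multiple of $\chi$, and the equality contradicts the strict bound. By the Fredholm alternative and the implicit function theorem, $z$ extends holomorphically to a neighbourhood of $\Delta\setminus\{(R,q_0)\}$.

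Near $(R,q_0)$ write $z=z_0+\alpha\chi+\eta$, where $z_0=z(R,q_0)$ and $\eta\perp\chi$. The projection of~\eqref{eq:z} to the range of $1-L_0$ determines $\eta$ as a holomorphic function of $(\alpha,Y,q)$, with $\eta(\alpha,R,q_0)=O(\alpha^2)$. The remaining equation is the pairing of~\eqref{eq:z} with $\chi^*$:
\begin{equation}
R\,\langle\chi^*,\mathcal{B}(\chi,\chi)\rangle\,\alpha^2+\langle\chi^*,\mathcal{B}(z_0,z_0)\rangle\,(Y-R)
=O\big(|\alpha|^3+|\alpha||Y-R|+|Y-R|^2+|q-q_0|\big)\,.
\end{equation}
Both coefficients on the left are positive. So this equation defines $Y$ as a holomorphic function of $(\alpha,q)$ with a non-degenerate critical point in $\alpha$. Its critical value $\rho(q)$ is holomorphic, and $\rho(q_0)=R$.

Consequently, the solutions of~\eqref{eq:z} near $z_0$ are given by a holomorphic function of $q$ and $\sqrt{1-Y/\rho(q)}$, and the extension of $z$ constructed above is one of its two branches. At $q=q_0$ the coefficient of the square root is a non-zero multiple of $\chi$. As $\int_0^1z_0\chi\,dt>0$, the corresponding coefficient of $\int_0^1z^2dt$ is non-zero too.

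The transfer theorem now gives~\eqref{eq:b} near $q_0$. This formula determines $\rho$ and $\beta$, so the local definitions agree, and $\beta>0$ because $b_j\geq0$. The last assertion follows from the extension of $z$ beyond $|Y|=\rho(q_0)$ for $|q|=q_0$, $q\neq q_0$, by Cauchy's inequality.
\end{proof}

We also need the singularity of $\Omega$, which is given by the classical argument of P\'olya and Otter~\cite[section VII.5]{FS}.

\begin{lemma}\label{lem:Omega}
We have $0<q_*<1$. The only singularity of $\Omega(u)$ on the circle $|u|=q_*^2$ is a square root branch point at $q_*^2$, at which $\Omega$ is finite and $\Omega'$ tends to infinity.
\end{lemma}

\begin{proof}
There are at most $8^w$ weighted forests of weight $w$, so $q_*>0$. By~\eqref{eq:Omega}, the series $T=u\Omega/(1-u)$ satisfies
\[
Te^{-T}=\xi(u)\coloneqq\frac u{1-u}\exp\sum_{k\geq2}\frac{T(u^k)}k\,.
\]
Hence $u/(1-u)\leq1/e$ for $0<u<q_*^2$. So $q_*<1$, and $\xi$ converges in the larger disc $|u|<q_*$. Now $T$ is the composition of $\xi$ with the tree function $\sum_{i\geq1}i^{i-1}\xi^i/i!$, whose dominant singularity is a square root branch point at $1/e$. All non-constant coefficients of $\xi$ are positive. So $\xi(q_*^2)=1/e$, $\xi'(q_*^2)>0$, and $|\xi|<1/e$ on the rest of the circle.
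\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:asymptotics}]
By~\eqref{eq:N}, \eqref{eq:w}, and proposition~\ref{prop:b}, the limit~\eqref{eq:gamma} exists and equals $\Omega(q^2)/(D(q)\rho(q))$. With $\kappa(q)\coloneqq\beta(q)\rho(q)\Omega(q^2)/2$, we obtain
\begin{equation}\label{eq:quasipower}
\frac12\sum_{\nu\geq0}w_{m+1+\nu,m}\,q^\nu=\frac{(2m-1)!}{m^{5/2}}\,\kappa(q)\gamma(q)^m\big(1+O(1/m)\big)\,,
\end{equation}
uniformly near each point of $[0,q_*)$.

The functions $\log\Omega(q^2)$ and $-\log\rho=\lim j^{-1}\log b_j$ are non-decreasing and convex in $\log q$. The series $-\log D=2q+\cdots$ has positive coefficients. Therefore $\gamma'(0)>0$ and $v>0$ on $(0,q_*)$. By lemma~\ref{lem:Omega}, $q\gamma'/\gamma$ is an increasing bijection from $(0,q_*)$ to $(0,\infty)$.

We next discard the symmetric gardens. In degree $n$ there are at most $C^n$ diagrams with weights and forests, where $C$ denotes a constant that may change from line to line. A labelling invariant under a given non-trivial rotation is determined by the shift and by at most $m$ labels. Reflections occur only for $m=1$. Hence $h_{n,0}\leq C^n$ and
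\begin{equation}\label{eq:symmetric}
\big|h_{n,m}-\tfrac12w_{n,m}\big|\leq C^nm^m\,,\qquad m\geq1\,.
\end{equation}
In parts (1) and (2) we have $n=O(m)$, and the main terms are at least $C^{-n}m^{2m}$. So this error is negligible. Its sum over all $m$ is at most $C^nn^n$, which is negligible in $h_n$ as well.

For part (1), apply Cauchy's formula to~\eqref{eq:quasipower} on the circle $|q|=1/m$. For fixed $\nu$ this gives
\[
\frac12w_{m+1+\nu,m}\sim\kappa(0)\,\frac{(2m-1)!}{m^{5/2}}\,\gamma(0)^m\,\frac1{\nu!}\Big(\frac{m\gamma'(0)}{\gamma(0)}\Big)^\nu.
\]
With $m=n-1-\nu$, both statements follow once we know that the terms with $\nu\geq1$ are negligible in total. Evaluating~\eqref{eq:quasipower} at $q=1/n$ gives, for large $n$ and all $1\leq m<n$,
\[
w_{n,m}\leq C\,(2m-1)!\,m^{-5/2}\gamma(0)^mn^\nu\,.
\]
We have $(2n-3)!/(2m-1)!\geq((2n-3)/e)^{2\nu}$ and $n/m\leq\nu+2$. So $w_{n,n-1-\nu}/w_{n,n-1}\leq(C/n)^\nu$ for $1\leq\nu\leq n-2$, and the sum of these ratios is $O(1/n)$.

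For part (2), apply Cauchy's formula on the circle through the stated point $q$, parametrized by $qe^{i\vartheta}$. The series $\Omega(q^2)$ and $1/D(q)$ have non-negative coefficients. So by~\eqref{eq:w} and the last assertion of proposition~\ref{prop:b}, the part of the circle outside a small arc around $\vartheta=0$ gives an exponentially smaller contribution. On this arc~\eqref{eq:quasipower} applies, and
\[
\gamma(qe^{i\vartheta})^me^{-i\nu\vartheta}=\gamma(q)^m\exp\big(-mv(q)\vartheta^2/2+O(m|\vartheta|^3)\big)\,.
\]
The Gaussian integral gives the factor $(2\pi mv(q))^{-1/2}$. All estimates are uniform, since $q$ stays in a compact subset of $(0,q_*)$.

For part (3), theorem~\ref{thm:main} and proposition~\ref{prop:Lambda} show that $H_m(q,q)=Q(q,\Omega(q^2))$. Here $Q$ is a polynomial of degree $m+1$ in its second argument, whose coefficients are power series in $q$ with non-negative coefficients, convergent for $|q|<q_*^{1/2}$. Its leading coefficient contains both even and odd powers of $q$, by the formula for $P_0$ if $m=0$ and by~\eqref{eq:w} otherwise. So the values $Q'_\pm$ of its derivative in the second argument at $(\pm q_*,\Omega(q_*^2))$ satisfy $Q'_+>|Q'_-|$. By lemma~\ref{lem:Omega}, the only possible singularities on $|q|=q_*$ are square root branch points at $\pm q_*$. Adding their contributions~\cite[section VI.5]{FS}, we find that $h_{n,m}$ is asymptotic to a positive multiple of $(Q'_++(-1)^nQ'_-)\,q_*^{-n}n^{-3/2}$.
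\end{proof}

\end{document}
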